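\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\Nil}{\mathsf{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Cohomology rings of exotic Springer varieties]{Cohomology rings of exotic Springer varieties and Tanisaki ideals for $G(r,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and relations for the ordinary and torus equivariant cohomology rings, with complex coefficients, of all of Kato's exotic Springer varieties. The ordinary relations are the case $r=2$ of a theorem of De Concini--Procesi--Tanisaki type for the complex reflection group $G(r,1,n)$. For every $r$, we prove that the resulting rings have Shoji's Kostka functions as graded multiplicities. For $r=2$ this is a conjecture of Shoji proved by Kato.
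\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $v$ be a vector of the symplectic space $\C^{2n}$ and $\Nil$ a self-adjoint nilpotent operator. The exotic Springer variety of $(v,\Nil)$ consists of the isotropic flags
\[
\{V_1\subset\dots\subset V_n\mid v\in V_n,\ \Nil V_i\subseteq V_{i-1}\text{ for all }i\}.
\]
These varieties were introduced by Kato \cite{k1}. They are indexed by the bipartitions $\lambda$ of $n$, and we write them as $\X_\lambda$. Their top cohomology groups are exactly the irreducible representations of the Weyl group of type $C_n$.

For Springer varieties of type $A$, the cohomology ring was presented by De Concini--Procesi \cite{dp} and Tanisaki \cite{t}. Abe and Horiguchi \cite{ah} lifted the presentation to torus equivariant cohomology. In the exotic case, Kato \cite{k2} identified $H^*(\X_\lambda)$ with a quotient of the coinvariant algebra, and thereby proved Shoji's conjecture \cite[\S3.13]{s2} that these quotients realize the Kostka functions attached to limit symbols. Saunders and Wilbert \cite{sw} found defining relations for one-row bipartitions. Both the quotients and the Kostka functions exist for every group $G(r,1,n)$. We know of no published presentation for a general bipartition, and of no published proof of the character formula for $r\geq3$.

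Our aim is to supply both. For all $r$ we give explicit defining relations (Theorem \ref{thm:gen}) and prove the character formula (Theorem \ref{thm:char}). We then present the equivariant cohomology ring of every $\X_\lambda$ (Theorem \ref{thm:eq}).

The equivariant argument follows the idea of \cite{ah}. We deform the relations into factorial Schur functions of the torus weights, control them by restriction to the fixed locus, and compare ranks over $H^*(BT)$. Here the fixed points need not be isolated, and the rank bound, which \cite{ah} takes from \cite{t}, has to be proved. Theorem \ref{thm:gen} deals with both difficulties.

We prove Theorems \ref{thm:gen} and \ref{thm:char} by passing to Schubert varieties in an affine Grassmannian. For $r=1$ this passage is known; see \cite{ke,sa}. Reducing the equations of an affine Schubert variety to a few rank conditions is a strategy used in \cite{kmwy}. The Cauchy identity that we need is related to Iwahori modules in \cite{fmo}.

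Section \ref{sec:fixed} describes a torus action on $\X_\lambda$ and its fixed locus. Section \ref{sec:specht} relates Specht polynomials to affine Schubert varieties. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. All cohomology has complex coefficients, and $[n]=\{1,\dots,n\}$.

\section{Exotic Springer varieties and $T$-fixed points}\label{sec:fixed}

Let $V$ be a symplectic vector space of dimension $2n$. An \emph{exotic pair} consists of $v\in V$ and a nilpotent operator $\Nil$ with $(\Nil v',v')=0$ for all $v'\in V$.

\begin{defn}
The \textbf{exotic Springer variety} of $(v,\Nil)$ is the set of isotropic flags $0=V_0\subset V_1\subset\dots\subset V_n$, with $\dim V_i=i$, such that $v\in V_n$ and $\Nil V_i\subseteq V_{i-1}$ for $i\in[n]$.
\end{defn}

Let $\lambda=(\alpha;\beta)$ be a bipartition of $n$, and let $l_j=\alpha_j+\beta_j$ $(j\in[\ell])$ be the nonzero parts of $\alpha+\beta$. Write
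\[
V=\bigoplus_{j\in[\ell]}(C_j\oplus C_j^*),
\]
where $C_j$ has a basis $f_{j,1},\dots,f_{j,l_j}$. Put $f_{j,0}=0$ and $\Nil f_{j,i}=f_{j,i-1}$, and let $\Nil$ act on $C_j^*$ by the transpose. The pairs $(\sum_j f_{j,\alpha_j},\Nil)$ represent the $Sp(V)$-orbits of exotic pairs \cite{k1,ache}.

To make a torus visible, we shorten the vector. Fix a subset $J\subseteq\{j\mid\alpha_j>0\}$ with the following property:
\begin{equation}\label{eq:J}
\text{if $\alpha_i>0$, then some $j\in J$ satisfies $\alpha_j\geq\alpha_i$ and $\beta_j\leq\beta_i$.}
\end{equation}
Any such $J$ is allowed, and a smaller $J$ gives a larger torus. Put $v=\sum_{j\in J}f_{j,\alpha_j}$.

\begin{lem}
The pair $(v,\Nil)$ has type $\lambda$.
\end{lem}

\begin{proof}
For each $i\notin J$ with $\alpha_i>0$, choose $j$ as in \eqref{eq:J}. The map $C_j\to C_i$ given by $f_{j,a}\mapsto f_{i,a-\alpha_j+\alpha_i}$, where nonpositive indices give zero, is well defined and commutes with $\Nil$. The sum $\psi$ of these maps has square zero. So $1+\psi$ is an automorphism of $\bigoplus C_j$ which commutes with $\Nil$ and sends $v$ to $\sum_i f_{i,\alpha_i}$. Extend it to $V$ by its inverse transpose.
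\end{proof}

From now on $\X_\lambda$ is the variety of this pair. Let $T=(S^1)^{[\ell]\setminus J}$, where the $j$-th factor scales $C_j$ and acts inversely on $C_j^*$. This torus fixes $(v,\Nil)$, so it acts on $\X_\lambda$. We write
\[
H^*(BT)=\C[u]=\C[u_j\mid j\notin J],\qquad u_j=0\ \text{ for } j\in J,
\]
where $u_j$ is the weight of $C_j$. Let $\bar x_i\in H^2_T(\X_\lambda)$ be the equivariant first Chern class of $V_i/V_{i-1}$. The restriction of $(v,\Nil)$ to $V^T$ has type $\lambda^J$, the bipartition formed by the rows of $\lambda$ indexed by $J$. If $J$ is empty, $\X_{\lambda^J}$ is a point.

\begin{lem}\label{lem:fixed}
The fixed locus $\X_\lambda^T$ is a disjoint union of copies of $\X_{\lambda^J}$. They are indexed by the words of length $n$ which have exactly $l_j$ letters in $\{u_j,-u_j\}$ for each $j\notin J$, and whose other letters are $0$. On such a copy, $\bar x_i$ restricts to the $i$-th letter if that letter is nonzero. The remaining $\bar x_i$ restrict, in order, to the Chern classes of the tautological line bundles of $\X_{\lambda^J}$.
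\end{lem}

\begin{proof}
A flag is fixed exactly when each $V_i$ is the sum of its intersections with $V^T$ and with the spaces $C_j$, $C_j^*$ $(j\notin J)$. Record the weights of the lines $V_i/V_{i-1}$. Since $V_n$ is Lagrangian, we get a word of the stated kind.

A Jordan block has one $\Nil$-stable subspace of each dimension, so the word determines $V_i\cap C_j$ and $V_i\cap C_j^*$. These two subspaces are orthogonal whenever their dimensions add up to at most $l_j$. Hence every word occurs, and the only remaining datum is a point of the exotic Springer variety of $V^T$. The statement on Chern classes follows.
\end{proof}

\section{Specht polynomials and affine Schubert varieties}\label{sec:specht}

Let $r\geq1$ and let $W=G(r,1,n)$ act on $S=\C[x_1,\dots,x_n]$. We identify the graded dual of $S$ with $D=\C[X_1,\dots,X_n]$, so that the monomials form dual bases. Thus $x_i$ acts on $D$ by lowering the exponent of $X_i$ by one, and it kills the monomials not divisible by $X_i$. We write this action as $\circ$.

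For an $r$-partition $\lambda=(\lambda^{(0)},\dots,\lambda^{(r-1)})$ of $n$, we say that the boxes in row $i+1$ of $\lambda^{(k)}$ have \emph{level} $ri+k$. Let $\lambda_e$ be the number of boxes of level $e$, and set
\[
m_e(\lambda)=\lambda_e+\lambda_{e+1}+\cdots,\qquad b(\lambda)=\sum_{e\geq1}m_e(\lambda).
\]
We write $\lambda\trianglelefteq\mu$ if $m_e(\lambda)\geq m_e(\mu)$ for all $e$. For a bipartition $(\alpha;\beta)$, the sequence $(\lambda_0,\lambda_1,\dots)$ is $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$.

Given a numbering $\tau$ of the boxes by $[n]$, the \emph{Specht polynomial} $\Delta_\tau\in D$ is the product over all columns of $\det(X_i^e)$. Here $i$ runs over the entries of the column and $e$ over its levels. These polynomials span an irreducible $W$-module $L_\lambda$ in degree $b(\lambda)$, and every irreducible $W$-module arises once in this way. Put
\[
H_\lambda=S\circ L_\lambda,\qquad R_\lambda=S/\operatorname{Ann}L_\lambda .
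\]
These two $W$-modules are dual to each other. For a nonempty $\sigma\subseteq[n]$ and $e,d\geq0$, define
\begin{equation}\label{eq:g}
g_{e,\sigma,d}=\Bigl(\prod_{i\in\sigma}x_i\Bigr)^{e}\,h_d(x_i^r\mid i\in\sigma),
\end{equation}
where $h_d$ is the complete symmetric polynomial.

\begin{lem}\label{lem:kill}
If $|\sigma|+d>m_e(\lambda)$, then $g_{e,\sigma,d}\circ L_\lambda=0$.
\end{lem}

\begin{proof}
The series $\sum_d g_{e,\sigma,d}\,\theta^d=\prod_{i\in\sigma}x_i^e/(1-\theta x_i^r)$ acts on $\Delta_\tau$ column by column. Consider a column with $k\geq1$ entries in $\sigma$ and with $a$ boxes of level at least $e$. Expand its determinant along these $k$ entries.

If $a<k$, the factor $\prod x_i^e$ kills every minor. Otherwise it turns each minor into zero or an alternant with exponents in $\{c,c+r,\dots,c+(a-1)r\}$, for some $0\leq c<r$. Such an alternant corresponds to a partition with first part at most $a-k$. By the Pieri rule, $h_j(x_i^r)$ acts on it by removing horizontal strips of size $j$. So this column contributes degree at most $a-k$ in $\theta$. Summing over the columns, the total degree is at most $m_e(\lambda)-|\sigma|$.
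\end{proof}

We now move to exterior powers. Fix an integer $w\geq2$ and put $N=rw$. Let $F=\bigoplus_{k\in\Z/r}F_k$, where each $F_k$ has a basis $\varepsilon_{k,0},\dots,\varepsilon_{k,w-1}$. Set
\[
U=\bigoplus_{e\geq0}F_e\otimes X^e\subseteq F\otimes\C[X],\qquad v_{ew+i}=\varepsilon_{e,i}\otimes X^e .
\]
The operator $t=x^r$ on $U$ sends $v_p$ to $v_{p-N}$, or to zero if $p<N$.

Let the $r$-th roots of unity act on $F$ so that $U$ is the space of invariants in $F\otimes\C[X]$. For a $W$-module $H$, define
\[
\Sch(H)=(F^{\otimes n}\otimes H\otimes\mathrm{sgn})^W,
\]
where $\mathrm{sgn}$ is the sign of the underlying permutation. We regard $\bigwedge^nU$ as the space of alternating tensors in $U^{\otimes n}\subseteq F^{\otimes n}\otimes D$. For $H\subseteq D$ we then have
\[
\Sch(H)=(F^{\otimes n}\otimes H)\cap\textstyle\bigwedge^nU .
\]
The functor $\Sch$ is exact. By Schur--Weyl duality, $\Sch(L_\lambda)$ is the tensor product of the Schur modules of the $F_k$ given by the transposes of the $\lambda^{(k)}$. In particular, $\Sch$ kills no nonzero module if $w\geq n$.

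We also need enlargements of $U$. For $a\in\Z$, let $U^a$ have the basis $v_p$ $(p\geq a)$, with $tv_p=v_{p-N}$ and $v_p=0$ for $p<a$. Thus $U^0=U$. Let $U_{<c}\subseteq U^a$ be the span of the $v_p$ with $p<c$. Let $\Gr^a_n$ be the projective variety of $n$-dimensional $t$-stable subspaces $M\subseteq U^a$, and put
\[
\operatorname{rk}_c M=\dim M/(M\cap U_{<c}).
\]
For $Y\subseteq\Gr^a_n$, let $\spn{Y}\subseteq\bigwedge^nU^a$ be the span of the lines $\bigwedge^nM$ with $M\in Y$.

The variety $\Gr^a_n$ is a Schubert variety in the affine Grassmannian of $GL_N$. The Iwahori group $\mathcal I$ acts on it through the automorphisms of $U^a$ which commute with $t$ and preserve every $U_{<c}$. We use two known facts.

\begin{itemize}
\item[(S1)] Each $\mathcal I$-orbit contains exactly one coordinate subspace $M_A=\operatorname{span}\{v_p\mid p\in A\}$. The point $M_B$ lies in the closure of $\mathcal IM_A$ if and only if $|B\cap[c,\infty)|\leq|A\cap[c,\infty)|$ for all $c$.
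\item[(S2)] If $Y,Y'\subseteq\Gr^a_n$ are closed and $\mathcal I$-stable, then $\spn{Y\cap Y'}=\spn{Y}\cap\spn{Y'}$.
\end{itemize}

Statement (S1) is the description of the Bruhat order by inclusion of $N$-cores \cite{la}. For (S2), embed $\bigwedge^nU^a$ in the semi-infinite wedge space. The span of an orbit closure is then a Demazure submodule of a level one module of $\widehat{\mathfrak{sl}}_N$. By \cite{ka1} it is spanned by a subset of the global basis. By \cite{li,ka2} this subset consists of the elements whose path has initial direction below the given Weyl group element. So $\spn{Y}$ is spanned by the basis elements whose initial direction indexes an orbit in $Y$, which gives (S2).

For an $r$-partition $\lambda$ of $n$, define
\[
Y(\lambda)=\{M\in\Gr^0_n\mid \operatorname{rk}_{ew}M\leq m_e(\lambda)\text{ for all }e\geq1\}.
\]

\begin{lem}\label{lem:span}
If each $\lambda^{(k)}$ has at most $w$ columns, then $\Sch(H_\lambda)=\spn{Y(\lambda)}$.
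\end{lem}

\begin{proof}
Let $A$ consist of the $\lambda_e$ largest integers of $[ew,(e+1)w)$ for each $e$. Since $\lambda_e\geq\lambda_{e+r}$, the subspace $M_A$ is $t$-stable, and it lies in $Y(\lambda)$. If $M_B\in Y(\lambda)$ and $c=(e+1)w-i$ with $0\leq i\leq w$, then
\[
|B\cap[c,\infty)|\leq\min\{m_e(\lambda),\,m_{e+1}(\lambda)+i\}=|A\cap[c,\infty)| .
\]
By (S1), $Y(\lambda)$ is the closure of $\mathcal IM_A$.

Let $\mathfrak p$ be the algebra of endomorphisms of $U$ which commute with $t$ and preserve every $U_{<ew}$. Its elements are the sums of operators $\phi\otimes x^j$ with $\phi\colon F_k\to F_{k-j}$ and $j\geq0$. Its unit group $P$ contains $\mathcal I$ and preserves $Y(\lambda)$. Hence $\spn{Y(\lambda)}$ is the span of $P\omega$, where $\omega=\bigwedge_{p\in A}v_p$.

The set $A$ assigns distinct basis vectors of $F$ to the columns of $\lambda$. For a numbering $\tau$, let $\varepsilon_\tau\in F^{\otimes n}$ have as its $i$-th factor the vector of the column containing $i$. Up to a scalar, $\omega$ is a signed sum of the tensors $\varepsilon_\tau\otimes\Delta_\tau$, one for each distribution of $[n]$ among the columns. Coordinate projections in $\mathfrak p^{\otimes n}$ isolate each summand. Applying the operators $\phi\otimes x^j$ in each factor, we obtain
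\[
\mathfrak p^{\otimes n}\omega=(F^{\otimes n}\otimes H_\lambda)\cap U^{\otimes n}.
\]
Taking alternating parts gives $\Sch(H_\lambda)=(\mathfrak p^{\otimes n})^{S_n}\omega$. Here $\mathfrak p$ acts through a finite-dimensional quotient, in which the units are dense. So its symmetric tensors are spanned by the $g^{\otimes n}$ with $g\in P$, and the lemma follows.
\end{proof}

\section{Main theorems}\label{sec:main}

Let $I_\lambda\subseteq S$ be the ideal generated by the polynomials $g_{e,\sigma,d}$ of \eqref{eq:g} with $|\sigma|+d>m_e(\lambda)$.

\begin{thm}\label{thm:gen}
For every $r\geq1$ and every $r$-partition $\lambda$, we have $R_\lambda=S/I_\lambda$.
\end{thm}

For $r=1$ these are the relations of \cite{dp}. To state the character formula, write $S^i$ and $H_\lambda^i$ for the homogeneous parts of degree $i$, and define two matrices by
\[
K_{\mu\lambda}(q)=\sum_i\,[H_\lambda^{\,b(\lambda)-i}:L_\mu]\,q^i,\qquad
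\Omega_{\mu\lambda}(q)=\sum_i\,[S^i\otimes L_\lambda:L_\mu]\,q^i .
\]
Choose a total order refining $\trianglelefteq$. Since $\Omega$ is the identity modulo $q$, it is uniquely a product of a lower unitriangular, a diagonal and an upper unitriangular matrix. The two unitriangular factors give Shoji's two families of Kostka functions attached to limit symbols \cite{s1,s2}. The families coincide for $r\leq2$. For $r\geq3$ we mean the family given by the left factor.

\begin{thm}\label{thm:char}
We have $K_{\lambda\lambda}=1$, and $K_{\mu\lambda}=0$ unless $\lambda\trianglelefteq\mu$. Moreover $\Omega=KB$, where $B_{\nu\lambda}=0$ unless $\nu\trianglelefteq\lambda$. Hence the graded multiplicities $K_{\mu\lambda}(q)$ are Shoji's Kostka functions.
\end{thm}

Now let $r=2$ and $\lambda=(\alpha;\beta)$, with the notation of Section \ref{sec:fixed}. Call $e\in\{0,\dots,2\ell\}$ \emph{admissible} if $e$ is even, or if $e=2s+1$ and $\alpha_{s+1}>0$. We attach to it a set $\Gamma_e\subseteq[\ell]$ with $\lfloor e/2\rfloor$ elements.

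For $e=2s$, put $\Gamma_e=[s]$. For $e=2s+1$, choose $j_e\in J$ as in \eqref{eq:J} for $i=s+1$, and put
\[
\Gamma_e=\begin{cases}[s]&\text{if }j_e>s,\\ [s+1]\setminus\{j_e\}&\text{if }j_e\leq s.\end{cases}
\]
In the first case $\alpha_{j_e}=\alpha_{s+1}$, and in the second $\beta_{j_e}=\beta_{s+1}$. Let $\bar e\in\{0,1\}$ be the parity of $e$. In all cases we obtain
\begin{equation}\label{eq:me}
m_e(\lambda)=\sum_{j\notin\Gamma_e}l_j-\bar e\,\alpha_{j_e},
\end{equation}
where the last term is absent for even $e$. Define $\tilde g_{e,\sigma,d}\in\C[x,u]$ by
\begin{equation}\label{eq:gt}
\sum_{d\geq0}\tilde g_{e,\sigma,d}\,\theta^d
=\prod_{j\notin\Gamma_e}(1-\theta u_j^2)^{l_j}\ \prod_{i\in\sigma}\frac{x_i^{\bar e}\prod_{j\in\Gamma_e}(x_i^2-u_j^2)}{1-\theta x_i^2}.
\end{equation}
Let $\widetilde I_\lambda$ be the ideal generated by the $\tilde g_{e,\sigma,d}$ with $e$ admissible, $\emptyset\neq\sigma\subseteq[n]$ and $|\sigma|+d>m_e(\lambda)$.

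\begin{thm}\label{thm:eq}
For every bipartition $\lambda$, the assignment $x_i\mapsto\bar x_i$ induces ring isomorphisms
\[
H^*_T(\X_\lambda)\cong\C[x,u]/\widetilde I_\lambda,\qquad H^*(\X_\lambda)\cong\C[x]/I_\lambda .
\]
\end{thm}

\begin{rmk}
For $|\sigma|+d=m_e(\lambda)+1$, the polynomial $\tilde g_{e,\sigma,d}$ is a product of linear forms and a one-row factorial Schur function in the $x_i^2$. It plays the part of the one-column factorial Schur functions of \cite{ah}. Our generating sets are not minimal, and we make no claim about integral coefficients.
\end{rmk}

\begin{ex}
For $\lambda=((n-k);(k))$, the ideal $I_\lambda$ is generated by the $x_i^2$ and the squarefree monomials of degree $k+1$. This is the case treated in \cite{sw}.

For $\lambda=((1,1);(1))$ we have $(m_0,m_1,m_2,m_3)=(3,2,1,0)$, and we may take $J=\{2\}$. Then
\[
\widetilde I_\lambda=\bigl(x_1^2+x_2^2+x_3^2-2u_1^2,\ \ x_1x_2x_3,\ \ x_i(x_i^2-u_1^2)\ (i\in[3])\bigr).
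\]
There are twelve fixed points, and the even Betti numbers of $\X_\lambda$ are $1,3,5,3$.
\end{ex}

\section{Proof of the main theorems}\label{sec:proof}

We begin with a single rank condition. Call $\varphi\in\bigwedge^nU^a$ \emph{$(c,m)$-bounded} if $h_d(t_1,\dots,t_k)\varphi$ maps to zero in
\[
(U^a/U_{<c})^{\otimes k}\otimes(U^a)^{\otimes(n-k)}
\]
for all $k\in[n]$ and $d\geq0$ with $k+d>m$. Here $t_i$ is $t$ acting on the $i$-th factor. Since $\varphi$ is alternating, the same then holds for any $k$ of the factors.

We use the following form of Tanisaki's theorem \cite{t,bg}. Let $r=1$, and let $\nu$ be a partition with column lengths $\nu'_1\geq\nu'_2\geq\cdots$. Then $\operatorname{Ann}L_\nu$ is generated by
\begin{equation}\label{eq:tan}
h_d(x_i\mid i\in\sigma)\qquad\text{with }|\sigma|+d>\nu'_1+\dots+\nu'_{|\sigma|}.
\end{equation}
Modulo symmetric polynomials of positive degree, these are, up to sign, Tanisaki's elementary symmetric polynomials in the variables outside $\sigma$.

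\begin{lem}\label{lem:one}
Let $c\geq n>m\geq0$. If $\varphi\in\spn{\Gr^0_n}$ is $(c,m)$-bounded, then $\varphi$ lies in the span of $Y=\{M\in\Gr^0_n\mid\operatorname{rk}_cM\leq m\}$.
\end{lem}

\begin{proof}
We enlarge $U$ so that $U_{<c}$ becomes the kernel of a power of $t$. For large $s$, put $a=c-sN<0$ and $n'=n-a$. Since $N\geq2$ and $c\geq n$, we may assume
\[
s\leq n'-m\leq sN .
\]
Define an injection $\iota\colon\bigwedge^nU^0\to\bigwedge^{n'}U^a$ by $\iota\varphi=v_a\wedge\dots\wedge v_{-1}\wedge\varphi$. It identifies $\Gr^0_n$ with the closed $\mathcal I$-stable set
\[
Z=\{M\in\Gr^a_{n'}\mid M\supseteq U_{<0}\},
\]
and it preserves $\operatorname{rk}_c$. The vectors $v_a,\dots,v_{-1}$ vanish in $U^a/U_{<c}$, so $\iota\varphi$ is again $(c,m)$-bounded.

Regard $U^a$ as the space $U$ of Section \ref{sec:specht} for $r=1$ and $w=N$. Then $U_{<c}=\ker t^s$. Let $\nu$ be the partition of $n'$ whose first $s$ rows have total size $n'-m$ and differ by at most one, and whose other $m$ rows have length one. It has $\nu_0\leq N$ columns, and
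\[
\nu'_1+\dots+\nu'_k=\begin{cases}m+sk&\text{if }1\leq k<\nu_0,\\ n'&\text{if }k\geq\nu_0.\end{cases}
\]
We claim that the generators \eqref{eq:tan}, with $x_i=t_i$, kill $\iota\varphi$. Put $k=|\sigma|$.

Suppose that $k+d>n'$. Since $t$ is nilpotent on every $M$, we have $\Gr^a_{n'}=Y((1^{n'}))$. Thus $\iota\varphi\in\Sch(H_{(1^{n'})})$ by Lemma \ref{lem:span}, and Lemma \ref{lem:kill} with $e=0$ applies.

Suppose that $k+d>m+sk$. Sort the monomials of $h_d(t_i\mid i\in\sigma)$ by the set $\sigma'$ of variables with exponent at least $s$ and by the exponents of the other variables. This writes $h_d$ as a sum of monomial multiples of
\[
\Bigl(\prod_{i\in\sigma'}t_i\Bigr)^s h_{d'}(t_i\mid i\in\sigma'),\qquad |\sigma'|+d'\geq d-(s-1)k>m .
\]
The empty set does not occur, since $d>(s-1)k$. Each term kills $\iota\varphi$ by boundedness, and the claim follows.

Consequently $\iota\varphi\in\Sch(H_\nu)=\spn{Y(\nu)}$. We also have $\iota\varphi\in\spn{Z}$, so (S2) gives $\iota\varphi\in\spn{Y(\nu)\cap Z}$. Every point of $Y(\nu)$ satisfies $\operatorname{rk}_c\leq m$. Hence $\varphi\in\spn{Y}$.
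\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $H'\subseteq D$ be the $W$-submodule killed by $I_\lambda$. Lemma \ref{lem:kill} gives $H_\lambda\subseteq H'$, and we must prove equality. Take $w\geq\max(n,2)$. It is enough to show that $\Sch(H')\subseteq\Sch(H_\lambda)$.

Let $\varphi\in\Sch(H')$. The kernel of $x^e\colon U\to F\otimes\C[X]$ is $U_{<ew}$. So the relations $g_{e,\sigma,d}$ say that $\varphi$ is $(ew,m_e(\lambda))$-bounded for every $e$.

For $e=0$, this shows that $\varphi$ is killed by all symmetric polynomials of positive degree in $t_1,\dots,t_n$. By \eqref{eq:tan} and Lemma \ref{lem:span}, applied with $r=1$, block size $N$ and the partition $(1^n)$, we get $\varphi\in\spn{\Gr^0_n}$.

For $e\geq1$, put $Y_e=\{M\in\Gr^0_n\mid\operatorname{rk}_{ew}M\leq m_e(\lambda)\}$. Then $\varphi\in\spn{Y_e}$. Indeed, $Y_e=\Gr^0_n$ if $m_e(\lambda)=n$, and Lemma \ref{lem:one} applies otherwise. Only finitely many $Y_e$ are proper subsets. Therefore (S2) and Lemma \ref{lem:span} give
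\[
\varphi\in\bigcap_e\spn{Y_e}=\spn{Y(\lambda)}=\Sch(H_\lambda).\qedhere
\]
\end{proof}

For the next proof we recall some results on nonsymmetric Macdonald polynomials. To $a=(a_0,\dots,a_{N-1})\in\Z_{\geq0}^N$ attach the set
\[
A(a)=\{i+jN\mid0\leq i<N,\ 0\leq j<a_i\}.
\]
We order the vectors $a$ of sum $n$ by the closure order (S1) on the sets $A(a)$. Let $E_a(z;Q,\gamma)$ be the nonsymmetric Macdonald polynomial in $z_0,\dots,z_{N-1}$, in the conventions of \cite{hhl}, with $(Q,\gamma)$ in place of $(q,t)$.

\begin{itemize}
\item[(M1)] The polynomial $E_a$ is $z^a$ plus a combination of monomials $z^{a'}$ with $a'<a$. Its coefficients are regular at $\gamma=0$ \cite{hhl}.
\item[(M2)] The polynomial $E_a(z;Q,0)$ is the character of the Demazure module $\spn{\mathcal IM_{A(a)}}$ \cite{sa}. Here the extremal vector contributes $z^a$, and each application of $t$ contributes a factor $Q$.
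\item[(M3)] There are scalars $c_a\in\mathbb Q(Q,\gamma)$ such that \cite{mn}
\[
\prod_{i,j}\frac{(Q\gamma z_i\xi_j;Q)_\infty}{(Qz_i\xi_j;Q)_\infty}\cdot
\frac{\prod_{i<j}(1-\gamma z_i\xi_j)}{\prod_{i\leq j}(1-z_i\xi_j)}
=\sum_a c_aE_a(z;Q,\gamma)E_a(\xi;Q^{-1},\gamma^{-1}).
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Take $w\geq\max(n,2)$, and call the intervals $[kw,(k+1)w)$ with $0\leq k<r$ \emph{blocks}. Let $\lambda(a)$ be the $r$-partition whose $k$-th component has as column lengths the $a_i$ of block $k$. Then
\begin{equation}\label{eq:count}
|A(a)\cap[ew,\infty)|=m_e(\lambda(a)).
\end{equation}

We first prove that $K$ is triangular. A nonzero wedge of basis vectors $v_p$ of weight $a$ has at least $m_e(\lambda(a))$ factors with $p\geq ew$. Equality holds for all $e$ only for the wedge indexed by $A(a)$. On the other hand, every monomial occurring in $H_\lambda$ has at most $m_e(\lambda)$ exponents which are at least $e$. Now $\Sch(L_\mu)$ has a weight $a$ with $\lambda(a)=\mu$. It follows that $K_{\mu\lambda}=0$ unless $\lambda\trianglelefteq\mu$, and that $K_{\lambda\lambda}=1$. The same count shows that $L_\lambda$ occurs only once in degree $b(\lambda)$ of $D$.

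Next we translate the second assertion into symmetric functions. Give the basis vector of $F_k$ with index $i$ in block $k$ the weight $q^kz_i$, and put $Q=q^r$. Grade $H_\lambda$ as in the definition of $K$. By Lemma \ref{lem:span} and (M2), the graded character of $\Sch(H_\lambda)$ is a power of $q$ times
\[
\chi_\lambda=E_{a(\lambda)}(z;Q,0).
\]
Here $a(\lambda)$ is the vector with $\lambda(a(\lambda))=\lambda$ which is weakly increasing on each block.

Tensoring with $S$ replaces $F_k$ by $\bigoplus_{j\geq0}F_{k-j}\otimes x^j$. The character of this space is $q^k\mathbf A_k$, where
\[
\mathbf A_k=\sum_{i<(k+1)w}z_i+\frac{Q}{1-Q}\sum_{i<N}z_i .
\]
So the graded character of $\Sch(S\otimes L_\lambda)$ is a power of $q$ times
\[
\Phi_\lambda=\prod_k s_{(\lambda^{(k)})'}[\mathbf A_k].
\]
The characters of the $\Sch(L_\mu)$ are linearly independent. It therefore remains to show that $\Phi_\lambda$ lies in the $\C(q)$-span of the $\chi_\nu$ with $\nu\trianglelefteq\lambda$.

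By (M1), the coefficient of $\xi^a$ in (M3) is a combination of the $E_{a'}(z;Q,\gamma)$ with $a'\geq a$. These polynomials are unitriangular in the monomials and regular at $\gamma=0$, so the statement survives at $\gamma=0$. There the left side of (M3) equals
\begin{equation}\label{eq:kernel}
\Bigl(\sum_a\Psi_a\,\xi^a\Bigr)\prod_{\substack{i>j\\ \text{in one block}}}(1-z_i\xi_j),
\qquad\Psi_a=\prod_j h_{a_j}[\mathbf A_{\lfloor j/w\rfloor}].
\end{equation}

Let $\pi$ be the Demazure operator in $z$ for the longest permutation preserving the blocks. On each block it multiplies by $z^\delta$ with $\delta=(w-1,\dots,0)$, antisymmetrizes, and divides by the Vandermonde determinant. It commutes with multiplication by $\Psi_a$.

The operator $\pi$ sends the product in \eqref{eq:kernel} to $1$. Indeed, for a monomial $z^c$ of this product in one block, all entries of $c+\delta$ lie in $[0,w-1]$. Hence two of them agree unless $c=0$. By (M2) and the Demazure character formula \cite{ka1}, we also have $\pi E_{a'}(z;Q,0)=\chi_{\lambda(a')}$.

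Applying $\pi$ and using \eqref{eq:count}, we see that $\Psi_a$ is a combination of the $\chi_\nu$ with $\nu\trianglelefteq\lambda(a)$. Finally, a Schur function $s_\kappa$ is a combination of products $h_\eta$ with $\eta$ dominating $\kappa$, and transposition reverses dominance. So $\Phi_\lambda$ is a combination of the $\Psi_a$ with $\lambda(a)\trianglelefteq\lambda$. This finishes the proof.
\end{proof}

We turn to geometry, with $r=2$. We need two facts on the exotic Springer representation.

\begin{itemize}
\item[(E1)] The group $W$ acts on $H^*(\X_\lambda)$, and the map $S\to H^*(\X_\lambda)$ given by the tautological Chern classes is $W$-equivariant \cite{k1,k2}.
\item[(E2)] The odd cohomology of $\X_\lambda$ vanishes, and $\sum_i[H^{2i}(\X_\lambda):L_\mu]\,q^{b(\lambda)-i}$ is Shoji's Kostka function of $(\mu,\lambda)$. This was conjectured in \cite{ache} and proved in \cite{k2,ss}.
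\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
We first recover Kato's identification $H^*(\X_\lambda)\cong R_\lambda$ in the form we need. Dualizing (E1) gives an $S$-linear, $W$-equivariant map $H_*(\X_\lambda)\to D$. By (E2), the top homology is $L_\lambda$, in degree $2b(\lambda)$. It maps nontrivially, because a subvariety of the flag variety has nonzero fundamental class. Since $L_\lambda$ occurs once in degree $b(\lambda)$ of $D$, the image contains $H_\lambda$.

By (E2) and Theorem \ref{thm:char}, we have $\dim H_*(\X_\lambda)=\dim H_\lambda$. So $S\to H^*(\X_\lambda)$ is surjective with kernel $\operatorname{Ann}L_\lambda$. This kernel is $I_\lambda$ by Theorem \ref{thm:gen}, which proves the second isomorphism.

Since odd cohomology vanishes, $H^*_T(\X_\lambda)$ is a free $\C[u]$-module whose reduction modulo $u$ is $H^*(\X_\lambda)$. Thus $\C[x,u]\to H^*_T(\X_\lambda)$ is surjective. By the localization theorem, restriction to $\X_\lambda^T$ is injective.

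We now show that the generators of $\widetilde I_\lambda$ vanish on each copy of $\X_{\lambda^J}$ in Lemma \ref{lem:fixed}. We must prove that the series \eqref{eq:gt} restricts to a polynomial in $\theta$ of degree at most $m_e(\lambda)-|\sigma|$. A negative bound means that the series vanishes.

If some $i\in\sigma$ carries a letter $\pm u_j$ with $j\in\Gamma_e\setminus J$, the series restricts to zero. Otherwise let $\sigma_0\subseteq\sigma$ be the set of positions carrying the letter $0$. The denominators with $i\in\sigma\setminus\sigma_0$ cancel against the first product in \eqref{eq:gt}. They leave a polynomial of degree at most
\begin{equation}\label{eq:d1}
\sum_{j\notin\Gamma_e\cup J}l_j-|\sigma\setminus\sigma_0| .
\end{equation}

Put $e_0=\bar e+2|\Gamma_e\cap J|$. Since $u_j=0$ for $j\in J$, the rest of the series is $\prod_{i\in\sigma_0}x_i^{e_0}/(1-\theta x_i^2)$ times a factor independent of $\theta$. By the presentation of $H^*(\X_{\lambda^J})$ just proved, this is a polynomial of degree at most $m_{e_0}(\lambda^J)-|\sigma_0|$.

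The boxes of $\lambda^J$ of level less than $e_0$ fill the longest $|\Gamma_e\cap J|+\bar e$ rows of its first component and the longest $|\Gamma_e\cap J|$ rows of its second. For odd $e$ we have $j_e\in J\setminus\Gamma_e$. Hence
\begin{equation}\label{eq:d2}
m_{e_0}(\lambda^J)-|\sigma_0|\leq\sum_{j\in J\setminus\Gamma_e}l_j-\bar e\,\alpha_{j_e}-|\sigma_0| .
\end{equation}
By \eqref{eq:me}, the bounds \eqref{eq:d1} and \eqref{eq:d2} add up to $m_e(\lambda)-|\sigma|$, as required.

We thus have a surjection of graded $\C[u]$-algebras
\[
\C[x,u]/\widetilde I_\lambda\longrightarrow H^*_T(\X_\lambda).
\]
At $u=0$, the polynomial $\tilde g_{e,\sigma,d}$ becomes $g_{e,\sigma,d}$. The admissible $e$ suffice to generate $I_\lambda$. Indeed, if $e$ is not admissible, then $m_e(\lambda)=m_{e-1}(\lambda)$ and $g_{e,\sigma,d}$ is a multiple of $g_{e-1,\sigma,d}$.

So the source of the surjection reduces modulo $u$ to $S/I_\lambda\cong H^*(\X_\lambda)$. By the graded Nakayama lemma, it is generated over $\C[u]$ by $\dim H^*(\X_\lambda)$ elements. The target is free of exactly that rank, so the surjection is an isomorphism.
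\end{proof}

\end{document}
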